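# Closed Lorentz 3-manifolds with noncompact isometry group: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances determined the topology and the geometry of the closed Lorentz 3-manifolds whose isometry group is noncompact. We give a short proof of his classification, based on the algebraic type of the Ricci tensor and on the structure equations. It uses neither Gromov's theory of rigid structures, nor the classification of locally homogeneous Lorentz metrics, nor conformal geometry.

## 1. Introduction

The isometries of a closed Riemannian manifold form a compact Lie group [MS]. In Lorentz signature the group can be noncompact, as flat tori already show. One expects this to happen only on very special manifolds. For instance, D'Ambra [DA] excluded it for simply connected analytic ones. In dimension 3 the question was settled by Frances [F], and the purpose of this paper is to prove his theorem in a simpler way.

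### 1.1. Statement of results

Manifolds are smooth and connected. We write $H=\mathrm{PSL}(2,\mathbb R)$, and $\tilde H$ for its universal cover. For $A\in \mathrm{SL}(2,\mathbb Z)$, let $\mathbb T^3_A$ be the torus bundle over the circle with monodromy $A$. It is *hyperbolic* if $|\operatorname{tr}A|>2$, and *parabolic* if $A\ne I$ is unipotent.

#### 1.1.1. Topology

**Theorem A** (Frances). *Let $(M,g)$ be a closed, orientable and time-orientable Lorentz 3-manifold with noncompact isometry group. Then $M$ is homeomorphic to one of the following:*

1. *the quotient of $\tilde H$ by a uniform lattice;*
2. *the torus $\mathbb T^3$, or a hyperbolic or parabolic torus bundle.*

*Conversely, every smooth manifold homeomorphic to one of these has a Lorentz metric with noncompact isometry group.*

#### 1.1.2. Flows and discrete groups

Zeghib [Z1] had treated the case where the identity component of the isometry group is noncompact. In Theorem A the group may be discrete, so that no Killing field is given. Frances produces local Killing fields on a dense open set by Gromov's theory [Gr]. He then studies how the components of that set fit together, using his theorem on quasihomogeneous metrics, the classification of Dumitrescu and Zeghib [DZ], and a developing map into Einstein's universe. Below, no Killing field is constructed until the metric is known.

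#### 1.1.3. Geometry

Call a left-invariant Lorentz metric on $\tilde H$ *non-Riemannian* if it is also right-invariant under a hyperbolic or unipotent one-parameter subgroup. A *Lorentz–Heisenberg metric* is a left-invariant Lorentz metric on the Heisenberg group $\mathrm{Heis}$ with spacelike centre. It is unique up to automorphism and scale.

**Theorem B** (Frances). *Let $(M,g)$ be as in Theorem A. Then one of the following holds, where $a$ denotes a smooth positive periodic function.*

- **I.** *$M$ is homeomorphic to the quotient of $\tilde H$ by a uniform lattice, and $(\tilde M,g)$ is $\tilde H$ with a non-Riemannian left-invariant metric.*
- **II.** *$M$ is $\mathbb T^3$ or a hyperbolic torus bundle, and $(\tilde M,g)=(\mathbb R^3,\ dt^2+2a(t)\,du\,dv)$.*
- **III.** *$M$ is $\mathbb T^3$ or a parabolic torus bundle, and $(\tilde M,g)=(\mathbb R^3,\ a(v)(dt^2+2\,du\,dv))$.*
- **IV.** *$M$ is a parabolic torus bundle, and $(\tilde M,g)$ is $\mathrm{Heis}$ with a Lorentz–Heisenberg metric.*

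*A locally homogeneous metric of type II or III is flat.*

The fundamental group distinguishes the four topological classes, so Theorem B gives the possible geometries on each of them. It is Theorem C of [F]. The arXiv version of that statement mentions type IV within the parabolic case. It has to be read as an alternative to type III, because its Ricci endomorphism is not nilpotent.

**Corollary C** (Frances). *If a closed Lorentz 3-manifold has noncompact isometry group, then its universal cover has an isometric action of $\tilde H$, $\mathrm{Heis}$ or $\mathrm{SOL}$.*

### 1.2. Strategy of the proof and organization of the paper

Section 2 recalls the examples. In Section 3, recurrence shows that wherever the traceless Ricci tensor is nonzero, it has one of two algebraic types, *hyperbolic* or *parabolic*. Section 4 treats constant curvature and the homogeneous models. Section 5 treats manifolds with a hyperbolic point. Sections 6 and 7 treat the remaining case, where either the structure equations are those of $\mathfrak{sl}(2,\mathbb R)$, or a parallel lightlike line field fibres $M$ by tori.

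The only results of Lorentz geometry that we quote concern closed manifolds of constant curvature (Theorems 4.1 and 4.4). They are also used in [F], and they say nothing about isometry groups. The other ingredients are classical facts about foliations, Lie groups and 3-manifolds.

Several ideas come from [F]: the recurrence argument, the hyperbolic/parabolic dichotomy, the normal flow of an Anosov torus, and the normalizer argument for anti-de Sitter manifolds. Lemma 3.2 is a form of Zeghib's theorem on approximately stable foliations [Z2], of which we give a direct proof. Lemma 4.2 recovers special cases of results in [FG] and [DZ]. Sard's and Palais' theorems are combined in a way similar to Section 5 in [AM], for partially hyperbolic diffeomorphisms with constant derivative. Section 7 is related to [BM], on parallel lightlike vector fields, and to [ABZ], on compact locally homogeneous plane waves.

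## 2. The examples

The following metrics, which appear in [F], prove the converse part of Theorem A. Recall that homeomorphic 3-manifolds are diffeomorphic.

On $\Gamma\backslash\tilde H$, take the metric defined by the Killing form. Right translations by a hyperbolic one-parameter group are isometries with unbounded derivatives.

A hyperbolic matrix $A$ preserves a Lorentz form $g_0$ on $\mathbb R^2$. The metric $dt^2+g_0$ descends to $\mathbb T^3_A$, and the isometry $(t,z)\mapsto(t,Az)$ has unbounded iterates.

Finally, $B(u,t,v)=(u-t-v/2,\ t+v,\ v)$ preserves $dt^2+2\,du\,dv$. For $k\in\mathbb Z$, let $\Gamma$ be generated by the integer translations of $(u,t)$ and by $x\mapsto B^kx+(0,0,1)$. The quotient is the torus bundle with monodromy $\left(\begin{smallmatrix}1&-k\\0&1\end{smallmatrix}\right)$, so we obtain $\mathbb T^3$ and all parabolic bundles. Since $B^2(0,0,1)=(-2,2,1)$, the map $B^2$ normalizes $\Gamma$. The induced isometry has a fixed point with nontrivial unipotent derivative.

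## 3. Curvature, recurrence, and a lightlike line field

From now on $(M,g)$ is as in Theorem A. Let $G$ be the noncompact group of isometries preserving orientation and time-orientation. Let $\tilde G$ be the group of their lifts to $\tilde M$, and $\Gamma=\pi_1(M)\subset\tilde G$. **Invariant** will mean invariant under some finite index subgroup of $G$.

Fix a unit timelike field $\tau$ and the Riemannian norm $|X|^2=g(X,X)+2g(X,\tau)^2$. The group $G$ acts properly on the bundle of orthonormal frames [Ko]. Hence, if $f_n\to\infty$ in $G$, then $\|D_xf_n\|\to\infty$ uniformly in $x$.

### 3.1. Null frames

A *null frame* is a direct frame $(\ell,\nu,m)$ with $\ell$ future-directed, $g(\ell,m)=g(\nu,\nu)=1$, and all other products zero. Put $\xi=\ell^\flat$, $\zeta=\nu^\flat$, $\eta=m^\flat$, so that $g=2\xi\eta+\zeta^2$. Define the connection forms by

$$\nabla\ell=\omega\,\ell+\phi\,\nu,\qquad \nabla\nu=\theta\,\ell-\phi\,m,\qquad \nabla m=-\omega\,m-\theta\,\nu .$$

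The first structure equations are

$$d\xi=\omega\wedge\xi+\phi\wedge\zeta,\qquad d\zeta=\theta\wedge\xi-\phi\wedge\eta,\qquad d\eta=-\omega\wedge\eta-\theta\wedge\zeta. \tag{1}$$

Write $\mathrm{Ric}=2\kappa g+S$ with $S$ traceless. The Bianchi identity reads $\operatorname{div}S=d\kappa$. In dimension 3 the curvature is

$$g(R(\cdot,\cdot)X,Y)=\kappa\,Y^\flat\wedge X^\flat+Y^\flat\wedge S(X,\cdot)+S(Y,\cdot)\wedge X^\flat. \tag{2}$$

When $S=s(g-3\zeta^2)+q\,\xi^2$, this gives

$$\begin{aligned}
d\omega&=\phi\wedge\theta+(\kappa+2s)\,\eta\wedge\xi,\\
d\phi&=\omega\wedge\phi+(\kappa-s)\,\zeta\wedge\xi,\\
d\theta&=\theta\wedge\omega+(\kappa-s)\,\eta\wedge\zeta+q\,\xi\wedge\zeta .
\end{aligned}\tag{3}$$

We use two changes of frame, depending on a function $\sigma$.

- The *boost* $(e^\sigma\ell,\ \nu,\ e^{-\sigma}m)$ replaces $\omega$ by $\omega+d\sigma$.
- The *shear* $(\ell,\ \nu+\sigma\ell,\ m-\sigma\nu-\frac{\sigma^2}2\ell)$ replaces $\theta$ by $\theta+d\sigma+\sigma\omega-\frac{\sigma^2}2\phi$.

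Constant boosts and constant shears form subgroups $\mathcal A$ and $\mathcal N$ of $\mathrm{SO}^o(1,2)\simeq H$. The group $\mathcal N$ is generated by $N=\xi\otimes\nu-\zeta\otimes\ell$. Up to sign, $N$ is the cross product with $\ell$, so it depends only on $\ell$.

### 3.2. Recurrence and invariant tensors

**Lemma 3.1.** *Let $T$ be a finite family of continuous invariant tensor fields on an invariant open set $U$. At each $x\in U$, the family $T(x)$ is fixed by a hyperbolic or unipotent one-parameter subgroup of $\mathrm{SO}^o(T_xM)$.*

*Proof.* We may assume that $G$ preserves $T$. Given a compact set $K\subset G$, choose an infinite sequence $(f_i)$ with $f_i^{-1}f_j\notin K$ for $i<j$. For any ball $B$, the sets $f_i(B)$ have equal volumes, so two of them meet. Thus $f(B)\cap B\neq\emptyset$ for some $f\notin K$. By Baire's theorem, there is a dense set of points $x$ such that $f_n(x)\to x$ for some sequence $f_n\to\infty$.

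Take such a point $x\in U$. In a local frame, the matrices $p_n$ of $D_xf_n$ tend to infinity in $H$, and $p_n\cdot T(x)\to T(x)$. Orbits of algebraic actions are locally closed, so $p_n$ is the product of an element tending to $1$ and an element fixing $T(x)$. The stabilizer of $T(x)$ is therefore noncompact, and it has finitely many components. Its Lie algebra then contains some $E\neq0$ with $\operatorname{tr}E^2\ge0$. After normalizing $|E|=1$, the existence of such an $E$ is a closed condition on $x$. ∎

The generator $E$ is a multiple of $\operatorname{diag}(1,0,-1)$ or of $N$ in a suitable null frame. Its kernel is a line, and the endomorphisms commuting with it are the polynomials in $E$. In particular, a point where $S\neq0$ is of one of two kinds:

- *hyperbolic*, where $S=s(g-3\zeta^2)$ with $s\neq0$;
- *parabolic*, where $S=\pm\xi^2$.

We will repeatedly use the following consequence. At a point where an invariant vector field $X$ is nonzero, $X$ spans $\ker E$. So **the gradient of every invariant function is parallel to $X$** there. Likewise, at a hyperbolic point these gradients are parallel to $\nu$.

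### 3.3. The limit line field

For a vector field $V$, put $\mathcal D_XV=\nabla_XV-g(V,\nabla_X\tau)V$.

**Lemma 3.2.** *There is a Lipschitz lightlike vector field $V$, with $g(V,\tau)=-1$ and $S(V,V)=0$, such that along every smooth curve $x(t)$,*

$$|\mathcal D_{\dot x}V|\le C\,|g(\dot x,V)|\quad\text{for almost every }t. \tag{4}$$

*Proof.* Take $f_n\to\infty$ and put $\tau_n=f_n^*\tau$, $r_n=-g(\tau_n,\tau)$ and $V_n=\tau_n/r_n$. Then $r_n\to\infty$ uniformly, and the fields $V_n$ are bounded.

Let $W=\nabla_X\tau_n$. Since $\nabla\tau$ is bounded and $f_n$ is an isometry,

$$g(W,W)\le C\big(g(X,X)+2g(X,\tau_n)^2\big).$$

Differentiation gives $r_n\mathcal D_XV_n=W+g(W,\tau)V_n$. This vector is orthogonal to $\tau$. As $V_n$ is timelike and orthogonal to $W$, its squared norm is at most $g(W,W)$. Therefore

$$|\mathcal D_XV_n|^2\le C\big(|X|^2/r_n^2+2g(X,V_n)^2\big).$$

So the $V_n$ are uniformly Lipschitz, and a subsequence converges uniformly to a lightlike field $V$. Integrating the estimate along subarcs and passing to the limit gives (4). Finally, $S(\tau_n,\tau_n)=S(\tau,\tau)\circ f_n$ is bounded, so $S(V,V)=0$. ∎

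Let $L=\mathbb RV$. Along a geodesic, (4) gives $|\frac d{dt}g(\dot x,V)|\le C'|g(\dot x,V)|$ locally. Hence a geodesic orthogonal to $L$ at one point remains so, and $L$ is parallel along it.

**Proposition 3.3.** *If $\kappa\equiv0$ and there is no hyperbolic point, then $L$ is smooth and parallel, and $R(\cdot,\cdot)V=0$.*

*Proof.* As $S(V,V)=0$, the tensor $S$ is everywhere a multiple of $(V^\flat)^2$. So $R(\cdot,\cdot)V=0$ by (2).

Let $\nu$ be a Lipschitz unit field orthogonal to $V$ and $\tau$. The vector $\mathcal D_XV$ is also orthogonal to $V$ and $\tau$. At each point where $V$ is differentiable, (4) therefore gives

$$\mathcal D_XV=\lambda\, g(X,V)\,\nu,\qquad |\lambda|\le C.$$

The number $|\lambda|$ equals $|g(\nabla_XV,\nu)/g(X,V)|$. This expression is unchanged if we use another section of $L$, or another unit vector of $L^\perp$. Let $\lambda_0=\sup|\lambda|$.

Put $\Psi_t(y)=\exp_y(t\nu(y))$, and let $P_t(y)\in L$ be the parallel transport of $V(y)$ along this geodesic. Choose $\delta>0$ such that $\delta\lambda_0<1$ and $\Psi_t$ is a bi-Lipschitz local homeomorphism for $|t|\le\delta$. If $V$ is differentiable at $x$, so are $\Psi_t$ and $P_t$. Hence $V$ is differentiable at $\Psi_t(x)$.

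Take $X\in T_xM$ with $g(X,V)=1$, and put $J=D_x\Psi_t(X)$ and $K=\nabla_XP_t$. Then $\nabla_tK=R(\dot\Psi,J)P=0$, so $g(K,\dot\Psi)=\lambda(x)$ for all $t$. Since $g(\dot\Psi,P)=0$ identically,

$$\tfrac d{dt}\,g(J,P)=g(\nabla_X\dot\Psi,P)=-g(\dot\Psi,K)=-\lambda(x).$$

Consequently

$$|\lambda(\Psi_t(x))|=\frac{|\lambda(x)|}{1-t\lambda(x)}.$$

Taking $t=\pm\delta$ gives $\lambda_0\ge\lambda_0/(1-\delta\lambda_0)$, so $\lambda_0=0$. Thus $\nabla V=g(V,\nabla\tau)V$ almost everywhere. The right side is continuous, so $V$ is $C^1$, and then smooth. ∎

## 4. Constant curvature and the homogeneous models

**Theorem 4.1** ([Ca], [Kl], [CM]). *A closed Lorentz manifold of constant curvature is geodesically complete. In dimension 3 its curvature is not positive.*

### 4.1. Minkowski and Lorentz–Heisenberg geometries

We treat two situations together:

- $X=\mathbb R^{1,2}$ and $\mathcal U=\mathcal N\ltimes\mathbb R^3$;
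- $X=\mathcal U=\mathrm{Heis}$, with Lie algebra spanned by $\ell,\nu,m$ and centre $\mathbb R\nu$.

In both, $\mathcal A$ acts on the Lie algebra $\mathfrak u=\mathfrak u^+\oplus\mathfrak u^0\oplus\mathfrak u^-$ with weights $1,0,-1$. Here $\mathfrak u^0=\mathbb R\nu$ and $\mathfrak u^-=\mathbb Rm$, while $\mathfrak u^+$ is $\langle\ell,N\rangle$ or $\mathbb R\ell$ respectively.

**Lemma 4.2.** *Let $\Gamma\subset\mathcal A\ltimes\mathcal U$ act freely, properly discontinuously and cocompactly on $X$. Then either $\Gamma$ is a lattice in a simply transitive subgroup of $\mathcal U$, or $X=\mathbb R^{1,2}$ and $\Gamma\backslash X$ is a hyperbolic torus bundle.*

*Proof.* By Malcev's theorem [Ra], $\Gamma_0=\Gamma\cap\mathcal U$ is a uniform lattice in a closed connected subgroup $\mathcal V\subset\mathcal U$. This subgroup acts properly on $X$, hence freely.

If $\dim\mathcal V=3$, then $\mathcal V$ is simply transitive and $\Gamma/\Gamma_0$ is finite. Since $\Gamma/\Gamma_0$ embeds in $\mathcal A$, we get $\Gamma=\Gamma_0$.

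Suppose that $\dim\mathcal V\le2$. Then $\mathcal V$ is abelian. Also $\Gamma\ne\Gamma_0$, because $\Gamma$ has cohomological dimension 3. Pick $\gamma\in\Gamma\setminus\Gamma_0$. After conjugation, its Jordan decomposition is $\gamma=\alpha z$ with $1\neq\alpha\in\mathcal A$ and $z\in\exp\mathfrak u^0$. As $\gamma$ normalizes $\Gamma_0$, the map $\operatorname{Ad}\alpha$ preserves the Lie algebra $\mathfrak v$ of $\mathcal V$, with determinant 1. So either $\mathfrak v\subset\mathfrak u^0$, or $\mathfrak v$ is spanned by $m$ and a vector of $\mathfrak u^+$.

In the first case, every $\Gamma$-conjugate of $\gamma$ lies in $\Gamma_0\gamma\subset\alpha\exp\mathfrak u^0$, and so has semisimple part $\alpha$. Thus $\Gamma$ centralizes $\alpha$ and preserves its line of fixed points. This makes $\Gamma$ cyclic, which is impossible.

In the second case, commutativity excludes $X=\mathrm{Heis}$. Since $[N,m]=\nu$, it also forces $\mathfrak v=\langle\ell,m\rangle$. So $\Gamma_0$ is a lattice of translations of this Lorentz plane, and the linear parts of $\Gamma$ lie in $\mathcal A$. The torsion-free group $\Gamma/\Gamma_0$ acts properly by translations on the line $X/\mathcal V$, so it is infinite cyclic. Its generator acts hyperbolically on $\Gamma_0$. ∎

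The quotient of $\mathbb R^3$ by a lattice is $\mathbb T^3$, and the quotient of $\mathrm{Heis}$ by a lattice is a parabolic torus bundle.

**Corollary 4.3.** *If $g$ is flat, then $(M,g)$ is of type II or III.*

*Proof.* By Theorem 4.1, $M=\Gamma\backslash\mathbb R^{1,2}$. By Proposition 3.3, the linear holonomy fixes a lightlike line, so we may assume that it lies in $\mathcal{AN}$. Apply Lemma 4.2. ∎

### 4.2. Anti-de Sitter geometry

Equip $\tilde H$ with its Killing metric. The isometries preserving orientation and time-orientation are the maps $x\mapsto h_1xh_2^{-1}$. Let $j$ and $\rho$ send such a map to the images of $h_1$ and $h_2$ in $H$.

**Theorem 4.4** ([KR], [Sa]; see also the introduction of [Th]). *Let a group $\Gamma$ of such isometries act freely, properly discontinuously and cocompactly. Then $\Gamma$ contains a nontrivial translation by an element of the centre of $\tilde H$. Up to exchanging the factors, the first projection maps a finite index subgroup of $(j,\rho)(\Gamma)$ isomorphically onto a uniform lattice of $H$.*

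**Proposition 4.5.** *If $g$ has constant negative curvature, then $(M,g)$ is of type I.*

*Proof.* Up to scale, $\tilde M=\tilde H$ by Theorem 4.1. The uniform lattice $j(\Gamma)$ has finite index in its normalizer, hence in $j(\tilde G)$. So $C=\tilde G\cap\ker j$ projects onto a finite index subgroup of $G$. The group $C$ consists of right translations, and $\Gamma\cap C$ contains a finite index subgroup of the centre. As $G$ is noncompact, $\rho(C)$ is unbounded.

By Theorem 4.4, the group $\rho(\Gamma\cap C)$ is finite. It is normalized by $\rho(C)$, and nontrivial finite subgroups of $H$ have compact normalizers. So it is trivial. Since $[\Gamma,C]\subset\Gamma\cap C$, the group $\rho(\Gamma)$ centralizes $\rho(C)$. It therefore lies in a hyperbolic or unipotent one-parameter group $\mathcal R$, which we lift to $\tilde H$.

Each $\gamma\in\Gamma$ is now uniquely of the form $x\mapsto\gamma'xr^{-1}$ with $r\in\mathcal R$. The homomorphism $\gamma\mapsto\gamma'$ is injective, because $\rho(\Gamma\cap C)=1$. Its image $\Gamma'$ projects onto $j(\Gamma)$ and meets the centre nontrivially, so it is a uniform lattice of $\tilde H$.

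The manifold $M$ is covered by $\mathbb R^3$, so it is irreducible. By Scott's theorem [Sc], a closed orientable irreducible 3-manifold is homeomorphic to any closed orientable irreducible Seifert manifold with the same infinite fundamental group. Thus $M$ is homeomorphic to $\Gamma'\backslash\tilde H$. ∎

**Corollary 4.6.** *Let $\mathcal R=\mathcal A$ or $\mathcal N$. Suppose that $\tilde M$ has a null frame spanning a Lie algebra isomorphic to $\mathfrak{sl}(2,\mathbb R)$, on which $\mathcal R$ acts by automorphisms. Suppose also that a finite index subgroup of $\tilde G$ containing $\Gamma$ changes this frame only by constant elements of $\mathcal R$. Then $(M,g)$ is of type I.*

*Proof.* The Killing form defines an invariant, time-orientable metric $g'$ of constant negative curvature on $M$. Proposition 4.5 applied to $g'$ gives the topology of $M$. The frame defines a developing map $\tilde M\to\tilde H$, which is a diffeomorphism since $g'$ is complete. It carries $g$ to a left-invariant metric that is also $\mathcal R$-invariant. ∎

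## 5. Manifolds with a hyperbolic point

### 5.1. Pushing an Anosov torus

**Proposition 5.1.** *If a smooth invariant function $F$ on $M$ has spacelike gradient at some point, then $(M,g)$ is of type II.*

*Proof.* **Step 1: an Anosov torus.** Let $O$ be the open set where $\nabla F$ is spacelike. By Section 3.2, invariant functions on $O$ are locally constant on the levels of $F$. This applies to $g(\nabla F,\nabla F)$ and to the Gauss curvature of the levels.

By Sard's theorem, some component $\Sigma$ of a regular level meets $O$. It is then contained in $O$, and is a closed oriented Lorentz surface of constant curvature. So it is a torus, and it is flat by the Gauss–Bonnet formula. By Theorem 4.1, $(\Sigma,g_0)$ is the quotient of $\mathbb R^{1,1}$ by a lattice of translations.

A finite index subgroup of $G$ preserves $F$, $\Sigma$ and the unit normal $\nu$. Being noncompact, it contains an element $f$ whose linear part on $\Sigma$ is hyperbolic. The map $f|_\Sigma$ has a fixed point $p$ and a dense orbit.

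Put $\Phi_t(z)=\Phi(t,z)=\exp_z(t\nu)$. Let $I\ni0$ be the largest open interval such that $\Phi$ is defined and is a local diffeomorphism on $I\times\Sigma$. By the Gauss lemma, $\Phi^*g=dt^2+g_t$. Since $f\Phi_t=\Phi_tf$, the metric $g_t$ is $f$-invariant. Hence the eigendirections of $f$ are lightlike for $g_t$, and the conformal factor is constant along the dense orbit. Thus

$$\Phi^*g=dt^2+y(t)^2g_0,\qquad y>0 .$$

**Step 2: $I=\mathbb R$.** Suppose for instance that $t_+=\sup I$ is finite. The Ricci eigenvalues of this warped product are $-2y''/y$ and $-y''/y-(y'/y)^2$. They are bounded, since $M$ is compact. So $y'/y$ is bounded, and $y$, $1/y$, $y'$ are bounded on $[0,t_+)$.

Pull $\tau$ back by $\Phi$, and set

$$Y=\frac{\partial_t+g(\partial_t,\tau)\tau}{1+g(\partial_t,\tau)^2}.$$

Then $dt(Y)=1$, $g(Y,\tau)=0$ and $|Y|\le1$. Flowing backwards along $Y$ joins any point of $[0,t_+)\times\Sigma$ to $\{0\}\times\Sigma$ by a curve of Riemannian length at most $t_+$.

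The field $W=y\,\partial_t$ satisfies the linear equation $\nabla_XW=y'X$. Gronwall's lemma along the images of these curves in $M$ bounds $|W|$, hence $|\partial_t|$. So the normal geodesics have bounded velocities and extend beyond $t_+$. Since $y$ is bounded below, $\Phi$ is still a local diffeomorphism at $t_+$. This contradicts the definition of $I$.

**Step 3: the return map.** At $x=\Phi(t,z)$, the images of the two lightlike directions of $\Sigma$ are the lines contracted by the positive and by the negative iterates of $Df$. So they depend only on $x$. Together with the orientation and the time-orientation, they determine $D\Phi(\partial_t)$. Thus $\partial_t$ descends to a vector field on the open image of $\Phi$, and $\Phi$ describes its flow.

Each function $F\circ\Phi_t$ is $f$-invariant on $\Sigma$, hence constant. So if one point returns to $\Sigma$ at time $t$, then $\Phi_t(\Sigma)=\Sigma$. The point $p$ does return. Indeed, the fixed set of $f$ is a compact totally geodesic submanifold with tangent space $\mathbb R\nu$ at $p$, so the normal geodesic through $p$ is closed.

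Let $T>0$ be the first return time. The image of $\Phi$ is the suspension of $\Phi_T$. It is compact and open, so it is $M$. Since $\Phi_T^*g_0=y(T)^2g_0$, comparing areas shows that $\Phi_T$ is an isometry of $\Sigma$. It follows that $y$ is $T$-periodic. The map $\Phi_T$ preserves orientation and time-orientation, so its linear part is the identity or is hyperbolic. This is type II, with $a=y^2$. ∎

### 5.2. The homogeneous case

**Proposition 5.2.** *Suppose that $M$ has a hyperbolic point, and that no smooth invariant function has spacelike gradient anywhere. Then $(M,g)$ is of type I or IV.*

*Proof.* At hyperbolic points, gradients of invariant functions are parallel to $\nu$, so they vanish. Hence $\operatorname{tr}S^2$, which equals $6s^2$ at hyperbolic points and $0$ elsewhere, is a nonzero constant. So all points are hyperbolic, and all smooth invariant functions are constant.

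An isometry close to infinity stretches exactly one of the two lightlike lines of $\nu^\perp$ at each point. These lines therefore form two global line fields, and we get a global null frame with $S=s(g-3\zeta^2)$. The field $\nu$ and both line fields are invariant. Moreover, some $f\in G$ satisfies

$$f_*\ell=e^{\sigma}\ell,\qquad f_*m=e^{-\sigma}m,\qquad \sigma\ge1\ \text{ everywhere}. \tag{5}$$

By Lemma 3.1, the endomorphism $\nabla\nu$ is diagonal in this frame, and it takes values in $\nu^\perp$. Its two eigenvalues on $\nu^\perp$ are invariant, hence constant. Their sum $\operatorname{div}\nu$ has integral zero. So $\theta=b\eta$ and $\phi=b\xi$ for a constant $b$. With $\varpi=\omega-b\zeta$, equations (1) and (3) become

$$d\xi=\varpi\wedge\xi,\qquad d\eta=-\varpi\wedge\eta,\qquad d\zeta=2b\,\eta\wedge\xi,\qquad d\varpi=k\,\eta\wedge\xi,$$

where $k=\kappa+2s-3b^2$ is constant.

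If $b=0$, then $\zeta$ is closed, and Stokes' formula for $\zeta\wedge d\varpi$ gives $k=0$. Then $g$ is flat, a contradiction. So $b\neq0$, and $\varpi-\frac k{2b}\zeta$ is closed. On $\tilde M$, a boost achieves $\varpi=\frac k{2b}\zeta$. The resulting frame is unique up to $\mathcal A$ and has constant structure coefficients. If $k\neq0$, it spans $\mathfrak{sl}(2,\mathbb R)$, and Corollary 4.6 gives type I.

If $k=0$, the new frame spans the Heisenberg algebra, and its two lightlike fields are geodesic. We claim that they are complete. For the original frame on $M$, the geodesics with initial vectors $\pm\ell(x)$ exist for a time $\delta>0$ independent of $x$. Applying $f^n$ and (5), we see that they exist for time $e^n\delta$, for all $n$. The same argument with $f^{-n}$ applies to $m$, which proves the claim.

By Palais' theorem [Pa], a finite-dimensional Lie algebra generated by complete vector fields integrates to an action of the simply connected group. So $\tilde M=\mathrm{Heis}$, the frame is left-invariant, and $\Gamma\subset\mathcal A\ltimes\mathrm{Heis}$. Lemma 4.2 gives type IV. ∎

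## 6. Local geometry in the absence of hyperbolic points

In this section and the next, there is no hyperbolic point, and $U=\{S\neq0\}$ is nonempty. On $U$ there is a unique future lightlike field $\ell$ with $S=\epsilon\,\xi^2$ and $\epsilon=\pm1$. It is smooth and $G$-invariant.

**Lemma 6.1.** *The function $\kappa$ is constant on $M$. In a null frame extending $\ell$, we have $\phi=b\xi$ and $\omega=c\,\xi-b\zeta$, where $b$ and $c$ are $G$-invariant functions on $U$ satisfying*

$$b^2=-\kappa,\qquad bc=0,\qquad dc\wedge\xi=0.$$

*Proof.* By Lemma 3.1, $\nabla\ell$ is a polynomial in $N$. Its image lies in $\ell^\perp$, so $\nabla\ell=bN+c\,\xi\otimes\ell$. This gives the formulas for $\phi$ and $\omega$. The functions $b$ and $c$ are invariant, so $db$ and $dc$ are multiples of $\xi$.

Since $\operatorname{div}\ell=0$ and $\nabla_\ell\ell=0$, we have $d\kappa=\operatorname{div}S=0$ on $U$. The same holds on the interior of $M\setminus U$, hence everywhere.

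By (1), $d\xi=2b\,\xi\wedge\zeta$. The second equation of (3) now reads $b^2=-\kappa$, so $b$ is locally constant. The first equation of (3) then reads $2bc\,\xi\wedge\zeta=0$. ∎

**Proposition 6.2.** *If $\kappa\neq0$, then $(M,g)$ is of type I.*

*Proof.* Here $b\ne0$ and $c=0$. On a component of $U$, the equation $\nabla\ell=bN$ is linear in $\ell$, with coefficients defined on all of $M$. So $\ell$ cannot tend to $0$ along a path of finite length, and $U=M$.

From (1) and (3) we get

$$d(\theta-b\eta)=\epsilon\,\xi\wedge\zeta=\tfrac{\epsilon}{2b}\,d\xi .$$

A shear by $\sigma$ adds $d\sigma$ to the closed form $\theta-b\eta-\frac\epsilon{2b}\xi$. So on $\tilde M$ there is a frame extending $\ell$, unique up to $\mathcal N$, for which this form vanishes. In that frame,

$$d\xi=2b\,\xi\wedge\zeta,\qquad d\zeta=2b\,\eta\wedge\xi,\qquad d\eta=2b\,\zeta\wedge\eta-\tfrac\epsilon{2b}\,\xi\wedge\zeta .$$

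These equations define a perfect three-dimensional Lie algebra with nontrivial unipotent automorphisms. It is therefore $\mathfrak{sl}(2,\mathbb R)$, and Corollary 4.6 applies. ∎

## 7. Global geometry in the absence of hyperbolic points

It remains to treat the case $\kappa=0$, so that $b=0$.

**Proposition 7.1.** *In this case $(M,g)$ is of type III.*

By Proposition 3.3, $M$ has a parallel lightlike line field $L$ with flat induced connection. It equals $\mathbb R\ell$ on $U$, so it is $G$-invariant. On $\tilde M$ it is spanned by a parallel future field $Z$, and $Z^\flat=dw$ for some function $w$. Each $f\in\tilde G$ satisfies

$$f_*Z=\chi(f)Z,\qquad w\circ f=\chi(f)^{-1}w+\text{const},\qquad \chi(f)>0 .$$

So $L^\perp$ is tangent to a transversely affine foliation $\mathcal F$ of $M$.

Write $S=q\,dw^2$ on $\tilde M$. Over $U$ we have $\ell=|q|^{1/2}Z$, and Lemma 6.1 gives

$$d\big(|q|^{-1/2}\big)=-c\,dw. \tag{6}$$

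Hence $dq\wedge dw=0$ over $U$ and over the interior of its complement, so everywhere. Thus $q$ is constant along leaves, and $U$ is a union of leaves.

### 7.1. All leaves are tori

**Lemma 7.2.** *The leaves of $\mathcal F$ are the fibres of a torus bundle $M\to S^1$.*

*Proof.* Compact leaves are orientable and tangent to $L$, so they are tori. We distinguish two cases.

**Case 1: $dc\not\equiv0$.** Write $dc=c_1\xi$. Since $d\xi=0$ on $U$, both $c$ and $c_1$ are constant along leaves. For large $n$, the set $O=\{0<|c_1|<n\}$ is a nonempty open union of leaves. As $S$ is bounded, $|dc|$ is bounded on $O$. By the coarea formula, almost every level of $c|_O$ has finite Riemannian area.

A noncompact leaf contains infinitely many disjoint discs of area bounded below. So some leaf in $O$ is compact. Its holonomy is trivial, because $c$ is a submersive first integral near it.

By Reeb stability, the union of the compact leaves with trivial holonomy is open. It is also closed. Indeed, a limit of compact leaves is compact, by Haefliger's theorem for codimension one foliations of closed manifolds [Go]. The holonomy of the limit leaf consists of homotheties. If one of them were nontrivial, all other nearby leaves would accumulate on it and be noncompact. Thus all leaves are compact with trivial holonomy, and they define a fibration.

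**Case 2: $dc\equiv0$.** By (6), $|q|^{-1/2}$ is affine in $w$ along any transversal segment in $U$. It cannot blow up at an endpoint, so $U=M$ and $c$ is constant. The form $\xi$ is closed and nowhere zero. If its period group is discrete, we are done. Suppose that it is dense.

By Tischler's theorem [Ti], $M$ fibres over the circle, with tangent planes to the fibres close to $\ker\xi$. This plane field is trivial, so the fibres are tori. Dense periods imply $b_1(M)\ge2$. Hence the monodromy is unipotent and $\Gamma$ is nilpotent.

Extend $\ell$ to a global null frame. By (1) and (3), the $\mathbb R^2$-valued form $\Omega=(\zeta,\theta)^{\mathsf T}$ satisfies

$$d\Omega=\xi\wedge Q\,\Omega,\qquad Q=\begin{pmatrix}0&-1\\ \epsilon&-c\end{pmatrix},\qquad \det Q\neq0 .$$

On $\tilde M$ write $\xi=dr$. Then $e^{-rQ}\Omega$ is closed, say equal to $d\Psi$. The map $\Psi$ is equivariant for an affine action of $\Gamma$ on $\mathbb R^2$. The linear part of $\gamma$ is $e^{-p(\gamma)Q}$, where $p(\gamma)$ is its period.

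By density, the linear part of some $\gamma_0$ does not have the eigenvalue 1. The affine group obtained is nilpotent. So it contains no nontrivial translation, since iterated commutators of such a translation with $\gamma_0$ would never be trivial. It is therefore abelian, and fixes the unique fixed point of $\gamma_0$. We take this point as the origin.

Then $e^{rQ}\Psi$ descends to $M$, and its differential equals $\Omega$ modulo $\xi$. Its first component has derivative $1$ along $\nu$ everywhere. This is impossible on a closed manifold. ∎

### 7.2. A normal form for the metric

The functions and fields $w$, $q$, $Z$ descend to the infinite cyclic cover of $M$, because the leaves have trivial holonomy. This cover is $I\times\mathbb T^2$, where $I$ is the open interval of values of $w$.

On it, take a null frame whose first vector is now $Z$. Then $\xi=dw$ and $\omega=\phi=0$, and (1), (3) become

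$$d\zeta=\theta\wedge dw,\qquad d\eta=-\theta\wedge\zeta,\qquad d\theta=q\,dw\wedge\zeta. \tag{7}$$

On each torus, $\zeta$ and $\theta$ are closed and $\theta\wedge\zeta$ is exact. Moreover, **$\zeta$ is not exact on the torus**, since it has no zero there. So $[\theta]=\mu(w)[\zeta]$ in $H^1(\mathbb T^2,\mathbb R)$. A shear adds $d\sigma$ to $\theta$, so we can arrange that $\theta=\mu\zeta+h\,dw$ for some function $h$.

The last equation of (7) now says that $dh=(\mu'-\mu^2-q)\zeta$ on each torus. The coefficient is constant there, so it vanishes, and $h=h(w)$. A second shear by $\sigma(w)$, where $\sigma'-\mu\sigma+h=0$, gives $\theta=\mu\zeta$.

Choose $y(w)>0$ with $y'=-\mu y$. By (7), the forms $\eta$ and $\zeta/y$ are closed. On $\tilde M$ write $\eta=du$ and $\zeta=y\,dt$. These two closed forms give a coframe on each compact torus. So $(u,t,w)$ identifies $\tilde M$ with $\mathbb R^2\times I$, the group $\pi_1(\mathbb T^2)$ acts as a lattice $\Lambda$ of translations of $(u,t)$, and

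$$g=2\,du\,dw+y(w)^2dt^2,\qquad q=-y''/y. \tag{8}$$

### 7.3. Proof of Proposition 7.1

Each $f\in\tilde G$ permutes the leaves and normalizes $\Lambda$. We have $f^*\nu=\nu+\sigma Z$ for a $\Lambda$-invariant function $\sigma$. Differentiating gives $\theta+d\sigma=\chi(f)^{-1}f^*\theta$. On a leaf, $f^*\zeta=\zeta$, so $d\sigma$ is a constant multiple of $\zeta$. It therefore vanishes along the leaves.

Thus $f$ is affine in $(u,t)$ from each leaf to its image. Its linear part $A_f$ is its action on $\Lambda$, which has determinant 1. In the basis $(\partial_u,\partial_t)$,

$$A_f=\begin{pmatrix}\chi(f)&*\\0&\chi(f)^{-1}\end{pmatrix},\qquad y(w\circ f)=\chi(f)\,y(w).$$

The second identity expresses that $f$ preserves the length of $\partial_t$. Since $\operatorname{tr}A_f$ is an integer, $\chi(\tilde G)$ is discrete.

Let $\gamma\in\Gamma$ generate $\Gamma/\Lambda$, and suppose that $\chi(\gamma)\ne1$. Then $\ker\chi$ projects onto a finite index subgroup of $G$. Since $\gamma$ acts on $I$ as a homothety without fixed point, $I$ is a half-line. Since $A_\gamma$ is hyperbolic, the direction $\partial_u$ is irrational for $\Lambda$.

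An element $f\in\ker\chi$ acts on the half-line by a translation, so it fixes $w$. The matrix $A_f$ is unipotent with an irrational eigendirection, so it is the identity. Hence $f$ preserves each torus and our null frame. The derivatives of all these elements are therefore bounded along one torus, which contradicts the noncompactness of $G$.

So $\chi(\gamma)=1$. Then $\gamma$ translates $w$, the interval $I$ is $\mathbb R$, the function $y$ is periodic, and the monodromy $A_\gamma$ is unipotent. With $dv=dw/y^2$ and $a=y^2$, formula (8) becomes $g=a(v)(dt^2+2\,du\,dv)$, where $a$ is periodic in $v\in\mathbb R$. This is type III. ∎

## 8. Conclusions

If $S\equiv0$, the curvature is constant, and Theorem 4.1, Corollary 4.3 and Proposition 4.5 apply. If there is a hyperbolic point, Proposition 5.1 or 5.2 applies. In the remaining case, Proposition 6.2 or 7.1 applies. So $(M,g)$ is of one of the types I–IV. Together with Section 2, this proves Theorem A.

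For a metric of type II, with $a=y^2$, the tensor $S$ vanishes exactly where $(\log y)''=0$. For a metric of type III, written in the form (8), it vanishes exactly where $y''=0$. By periodicity this happens somewhere. If the metric is locally homogeneous it happens everywhere, so $y$ is constant and $g$ is flat. This completes the proof of Theorem B.

For Corollary C, pass to the canonical orientable and time-orientable finite cover, to which all isometries lift. In types I and IV, left translations give the required action. In type II, the translations and boosts of the $(u,v)$-plane give an action of $\mathrm{SOL}$. In type III, the translations of $(u,t)$ and the one-parameter group through the map $B$ of Section 2 give an action of $\mathrm{Heis}$.
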